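\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lopt}{\lambda_{\mathrm{opt}}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\title{Non-Uniform \texorpdfstring{$k$}{k}-Center with Arbitrarily Small Budget Violation:\\ Dilation Three Suffices, Dilation Two Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

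\begin{document}
\maketitle

\begin{abstract}
Non-Uniform $k$-Center asks to cover a finite metric space with $k_\ell$ balls of radius $\lambda r_\ell$ for $\ell=1,\dots,L$, where $r_1\ge\dots\ge r_L$, so that the dilation $\lambda$ is minimum. In the smooth variant, an $(\alpha,\beta)$-approximation may exceed every cumulative budget $k_1+\dots+k_\ell$ by a factor $\alpha$ and the optimal dilation by a factor $\beta$. Blauth and Pr\"u{\ss}ner \cite{BP26} gave a randomized $(1+\eps,8+\eps)$-approximation and asked whether $(1+\eps,2+\eps)$ is possible.

We give a deterministic polynomial-time $(1+\eps,3)$-approximation for every fixed $\eps>0$. It also applies to the supplier variant, where the factor $3$ is optimal unless $\P=\NP$. We answer the question of \cite{BP26} in the negative: for some $\eps_0>0$, even a $(1+\eps_0,5/2)$-approximation is NP-hard. Finally, assuming $\P\ne\NP$, we show that the budget violation needed for dilation $2+\eps$ is $\Theta(1/\eps)$.

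Our algorithms avoid the usual reduction to fire containment on trees. They round fractional covers directly in the metric, guided by a barrier potential.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{Non-Uniform $k$-Center} problem (NUkC) of Chakrabarty, Goyal, and Krishnaswamy \cite{CGK20}, the input consists of a metric space $(V,d)$ on $n$ points and $L$ \emph{levels}. Level $\ell$ has a radius $r_\ell$ and an integer budget $k_\ell\ge0$, and $r_1\ge\dots\ge r_L\ge0$. One seeks the least dilation $\lopt$ for which $V$ can be covered using at most $k_\ell$ balls of radius $\lopt r_\ell$ for each $\ell$. A single level gives classical $k$-Center, whose optimal approximation factor is $2$ \cite{HS85}. Adding a level of radius zero gives $k$-Center with outliers.

If the budgets must be respected exactly, NUkC has no constant-factor approximation unless $\P=\NP$ \cite{CGK20}. This led to the study of $(\alpha,\beta)$-approximations, which open up to $\alpha k_\ell$ balls of radius $\beta\lopt r_\ell$. The first was a $(24,10)$-approximation \cite{CGK20}. For unit budgets, no $\alpha<2$ allows an additional ball, so $\alpha=2$ is the best one can hope for. Blauth, N\"obel, and Zenklusen \cite{BNZ25} therefore introduced the finer model of \emph{Smooth Non-Uniform $k$-Center} (SNUkC). Here an $(\alpha,\beta)$-approximation opens, for each $\ell$, at most $\alpha k_{\le\ell}$ balls on the first $\ell$ levels, where $k_{\le\ell}:=k_1+\dots+k_\ell$. They obtained a deterministic $(1+\eps,15+\eps)$-approximation.

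The best guarantees known so far are due to Blauth and Pr\"u{\ss}ner \cite{BP26}. They gave a randomized $(1+\eps,8+\eps)$-approximation, and a deterministic algorithm with dilation $2+\eps$ whose budget factor works out to $\Oh(\eps^{-1}\log\eps^{-1})$. They asked whether the two can be combined into a $(1+\eps,2+\eps)$-approximation. We improve both algorithms and settle this question.

\subsection{Main results}

Our first result lowers the dilation from $8+\eps$ to $3$ and needs no randomness. It extends to the \emph{supplier variant}, in which only a given subset of $V$ has to be covered and the centers must come from another given subset.

\begin{theorem}\label{thm:three}
For every fixed $\eps>0$, SNUkC has a deterministic polynomial-time $(1+\eps,3)$-approximation algorithm. The same holds for the supplier variant.
\end{theorem}

Taking $\eps=1$ and moving surplus balls to earlier levels gives a $(2,3)$-approximation for NUkC itself, as in \cite{BNZ25}. For the supplier variant, Theorem~\ref{thm:three} is optimal in both criteria unless $\P=\NP$. The factor $1+\eps$ cannot be replaced by $1$, by \cite{CGK20}. Dilation below $3$ is impossible with any constant budget factor, even for one level. Indeed, in the incidence graph of a set system, a ball of radius less than $3$ around a set contains no elements outside that set \cite{HS86}, and Set Cover has no constant-factor approximation \cite{DS14}.

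When centers may be placed anywhere, this argument only excludes dilation below $2$. Our second result shows that the problem is strictly harder than this suggests. In particular, it rules out the $(1+\eps,2+\eps)$-approximation asked for in \cite{BP26}.

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that, unless $\P=\NP$, SNUkC has no polynomial-time $(1+\eps_0,5/2)$-approximation algorithm, even on instances with five levels.
\end{theorem}

A dilation close to $2$ thus has a price in the number of centers. We determine this price up to a constant factor.

\begin{theorem}\label{thm:tradeoff}
Fix $0<\eps\le1/25$.
\begin{enumerate}[label=(\alph*)]
\item SNUkC has a deterministic polynomial-time $(\Oh(1/\eps),2+\eps)$-approximation algorithm. Its budget factor is $(4\ln2+o(1))/\eps$ as $\eps\to0$.
\item Unless $\P=\NP$, SNUkC has no polynomial-time $\bigl(\frac1{3\eps},2+\eps\bigr)$-approximation algorithm.
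\end{enumerate}
\end{theorem}

We do not determine the best dilation for SNUkC under budget factor $1+\eps$. By Theorems~\ref{thm:three} and~\ref{thm:hard}, it lies between $5/2$ and $3$.

\subsection{Techniques and proof ideas}

We keep the architecture of \cite{ABZ18,CGK20,BNZ25,BP26}: compress the instance to logarithmically many levels, enumerate the few largest balls, and round a fractional cover for the rest. We replace the last two components.

\paragraph{Rounding.}
Earlier algorithms round by a reduction to fire containment on trees. This requires well-separated radii and is the source of the factor $8$. We work in the metric and process the levels in order of decreasing radius. A tripled ball of the current level contains every remaining fractional ball that it meets, so opening it allows us to delete all of these. Tripling is used in the same way by Charikar and Panigrahy \cite{CP04}, for a single objective. Our difficulty is to respect $L$ budgets at once.

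We put a price on each level. If some ball deletes fractional balls of total price almost one, we open it. If there is no such ball, an averaging argument shows that it is profitable to scale down the current level and restore the coverage by scaling up its neighbors. The prices are the derivatives of a barrier potential, in the spirit of Batson, Spielman, and Srivastava \cite{BSS12}. The barrier keeps the additive error at $\Oh_\eps(L)$, which is just small enough for the enumeration.

\paragraph{Enumeration.}
We use the idea of \cite{BP26} to guide the search by a dual solution. They sample one center at a time, and derandomizing this costs them a factor $2$ in the budget. We instead list disjoint balls greedily by dual weight, similarly to the algorithm for outliers in \cite{CKMN01}, and guess a whole batch of centers from a prefix of this list. On average, a constant number of bits per center suffices. Hence $\Oh(\log n)$ centers can be guessed deterministically in polynomial time.

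\paragraph{Hardness.}
Suppose that every point can be covered by a ball of radius $1$ or by one of radius $\rho<1$. With dilation $\beta$, a small ball can imitate a large one from any of its points if $\beta\rho\ge2$. A large ball swallows the small ones it meets if $\beta\ge1+2\rho$. For $\beta=5/2$ and $\rho$ slightly below $4/5$, neither happens. A small ball can still imitate a large one from its \emph{center}, so we hide the useful centers in a hard set cover instance. The result is a gadget that forces a choice between two levels, from which we build reductions from vertex cover problems.

\subsection{Further related work}

With exact budgets, constant-factor approximations are known for two \cite{CGK20}, three \cite{JRSS22}, and four radii \cite{IV22}. As reported in \cite{BP26}, Inamdar, Lochet, and Panolan have extended this to any fixed number of radii. For minimizing the sum of radii, the primal-dual approach of \cite{CP04} has been refined to a $(3+\eps)$-approximation \cite{BERW24}. For $k$-Median and $k$-Means, Byrka et al.\ \cite{BGH26} round iteratively by opening a facility with probability proportional to its LP value and deleting fractional neighbors. Our rounding can be viewed as a deterministic process of a similar kind.

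\subsection{Outline}

Section~\ref{sec:model} states the rounding and enumeration lemmas and derives our algorithms from them. The lemmas are proved in Sections~\ref{sec:enum} and~\ref{sec:rounding}. Section~\ref{sec:hardness} contains both hardness proofs and can be read independently. The appendices treat the compression and the set cover instances used in the reductions.

\section{High-level outline of our approach}\label{sec:model}

We largely follow the notation of \cite{BP26}. All numerical data and fixed parameters are rational, $n\ge2$, and $0<\delta\le1/10$ is an accuracy parameter.

\subsection{Reduction to compressed instances of Smooth NUkC}

Let $\Ball(v,r):=\{u\in V:d(u,v)\le r\}$. For a \emph{pair} $P=(v,\ell)\in V\times[L]$, write $\Ball_\beta(P):=\Ball(v,\beta r_\ell)$ and $\Ball(P):=\Ball_1(P)$. For a set $A$ of pairs, $A_\ell$ and $A_{\le\ell}$ denote its pairs of level $\ell$ and of level at most $\ell$. We say that $A$ \emph{covers $U$ with dilation $\beta$} if $U\subseteq\bigcup_{P\in A}\Ball_\beta(P)$. It is \emph{$(\alpha,\beta)$-feasible} if it covers $V$ with dilation $\beta$ and $|A_{\le\ell}|\le\alpha k_{\le\ell}$ for all $\ell$. In SNUkC the budgets may be fractional, and $\lopt$ is the least $\lambda$ that admits a $(1,\lambda)$-feasible set.

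The triangle inequality gives, for pairs $P$ of level $\ell$ and $Q$ of level $j$,
\begin{equation}\label{eq:swallow}
\Ball(P)\cap\Ball(Q)\ne\emptyset\ \text{ and }\ r_\ell+2r_j\le\beta r_\ell
\quad\Longrightarrow\quad \Ball(Q)\subseteq\Ball_\beta(P).
\end{equation}

We use the budget compression of \cite{ABZ18,BNZ25}. Since we do not need separated radii, it costs nothing in the dilation.

\begin{definition}\label{def:compressed}
An instance is \emph{$\delta$-compressed} if
\begin{itemize}
\item its budgets are positive integers with $k_{\le L}\le2n$ and $k_{\le\ell+1}\ge(1+\delta)k_{\le\ell}$ for all $\ell<L$, and
\item some set $\OPT$ of pairs covers $V$ with dilation $1$ and has $|\OPT_\ell|\le k_\ell$ for all $\ell$.
\end{itemize}
\end{definition}

Such an instance has $L=\Oh_\delta(\log n)$ levels. The next lemma is proved in Appendix~\ref{app:compression}.

\begin{lemma}\label{lem:compression}
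A polynomial-time algorithm that finds an $(\alpha,\beta)$-feasible solution for $\delta$-compressed instances yields a $((1+\delta)\alpha,\beta)$-approximation algorithm for SNUkC.
\end{lemma}

\subsection{Our approximation guarantees}

Set $\Gamma_3:=1$. For $2<\beta<3$, set
\[
q:=2+\lfloor\log_{\beta/2}2\rfloor\qquad\text{and}\qquad\Gamma_\beta:=q+2\sqrt q+2 .
\]
Then $\Gamma_{2+\eps}=(2\ln2+o(1))/\eps$ as $\eps\to0$.

\begin{theorem}\label{thm:compressed}
Fix $\delta$ and $\beta\in(2,3)$. Given a $\delta$-compressed instance, we can compute in deterministic polynomial time
\begin{enumerate}[label=(\alph*)]
\item a $(1+14\delta,3)$-feasible solution, and
\item a $(2(1+14\delta)\Gamma_\beta,\beta)$-feasible solution.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:compression}, part (a) with $\delta=\min\{1/10,\eps/17\}$ gives Theorem~\ref{thm:three} for SNUkC, and part (b) with $\delta=\eps$ gives Theorem~\ref{thm:tradeoff}(a). The proofs of Lemma~\ref{lem:compression} and of part (a) never use a point to be covered as a center. They apply unchanged to the supplier variant if pairs range over the allowed centers and only the given subset is to be covered.

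\subsection{Rounding fractional solutions}

For a nonnegative vector $x$ indexed by pairs, let $x(\ell):=\sum_v x_{v,\ell}$. The \emph{coverage} of a point $u$ is $\sum_{P:\,u\in\Ball(P)}x_P$. The following lemma is our main algorithmic tool.

\begin{lemma}\label{lem:rounding}
Fix $\delta$ and $\beta\in(2,3]$. Let $I$ be an interval of levels, and let $b_\ell\ge1$ for $\ell\in I$. Suppose that $x$ is supported on $V\times I$, gives every point of $U\subseteq V$ coverage at least one, and satisfies $x(\ell)\le b_\ell$ for $\ell\in I$. In time polynomial in the input size and $\sum_\ell b_\ell$, we can find $A\subseteq V\times I$ that covers $U$ with dilation $\beta$ and satisfies
\[
|A_{\le\ell}|\le\Gamma_\beta\Bigl((1+8\delta)\sum_{j\in I,\,j\le\ell}b_j+\frac{4|I|}{\delta^2}\Bigr)\qquad\forall\,\ell\in I.
\]
\end{lemma}

\subsection{Deterministic enumeration}

The additive term in Lemma~\ref{lem:rounding} is harmless once the cumulative budget is large. The levels before that point are handled by enumeration. For $U\subseteq V$ and $h\in\{0,\dots,L\}$, let $\lambda(U,h)$ be the largest $\lambda$ such that some $x\ge0$, supported on levels $\ell>h$ and satisfying $x(\ell)\le k_\ell$, gives every point of $U$ coverage at least $\lambda$. This is a linear program, and $\lambda(\emptyset,h)=\infty$.

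\begin{lemma}\label{lem:enum}
Consider a $\delta$-compressed instance, $h\in\{0,\dots,L\}$, and $\gamma\in\{2,3\}$. We can deterministically find $C\subseteq V\times[h]$ with $|C_\ell|\le k_\ell$ for all $\ell\le h$ such that $U_C:=V\setminus\bigcup_{P\in C}\Ball_\gamma(P)$ satisfies $\lambda(U_C,h)\ge1-\delta$. Up to a factor polynomial in the input size, the running time is
\begin{enumerate}[label=(\alph*)]
\item $2^{8k_{\le h}/\delta^4}$ if $\gamma=3$, and
\item $(k_{\le h}\log(n)/\delta)^{\Oh(k_{\le h})}$ if $\gamma=2$.
\end{enumerate}
\end{lemma}

Part (a) is new, and part (b) is the deterministic search of \cite{BP26}. We now combine the two lemmas. The use of two thresholds follows \cite{ABZ18,BNZ25,BP26}.

\begin{proof}[Proof of Theorem~\ref{thm:compressed}]
Let $\hat h\in\{0,\dots,L\}$ be largest with $k_{\le\hat h}\le L/\delta^3$, and let $\check h\in\{0,\dots,\hat h\}$ be largest with $k_{\le\check h}\le\hat h/\delta^3$. Then $k_{\le\hat h}=\Oh_\delta(\log n)$. By geometric growth, both $\hat h$ and $k_{\le\check h}$ are $\Oh_\delta(\log\log(n+2))$.

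For (a), apply Lemma~\ref{lem:enum}(a) with $h=\hat h$, which takes polynomial time. Divide the resulting fractional cover of $U_C$ by $1-\delta$. Round it by Lemma~\ref{lem:rounding} with $\beta=3$, $I=\{\hat h+1,\dots,L\}$, and $b_\ell=k_\ell/(1-\delta)$. Then $C\cup A$ covers $V$ with dilation $3$ and respects the budgets up to level $\hat h$. For $\ell>\hat h$ we have $L\le\delta^3k_{\le\ell}$. Since $(1+8\delta)/(1-\delta)\le1+10\delta$,
\[
|(C\cup A)_{\le\ell}|\le k_{\le\hat h}+(1+10\delta)(k_{\le\ell}-k_{\le\hat h})+4\delta k_{\le\ell}\le(1+14\delta)k_{\le\ell}.
\]

For (b), apply Lemma~\ref{lem:enum}(b) with $h=\check h$. This takes polynomial time because $(\log\log(n+2))^2=\Oh(\log n)$. Every point of $U_C$ has coverage at least $(1-\delta)/2$ from one of the intervals $\{\check h+1,\dots,\hat h\}$ and $\{\hat h+1,\dots,L\}$, and we assign it to such an interval. Multiply the fractional cover by $2/(1-\delta)$ and apply Lemma~\ref{lem:rounding} to each interval with $b_\ell=2k_\ell/(1-\delta)$. If an interval $I$ starts at or before level $\ell$, then $|I|\le\delta^3k_{\le\ell}$. For $\ell>\check h$, the number of pairs up to level $\ell$ is therefore at most
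\[
k_{\le\check h}+\Gamma_\beta\bigl(2(1+10\delta)(k_{\le\ell}-k_{\le\check h})+8\delta k_{\le\ell}\bigr)\le2(1+14\delta)\Gamma_\beta\,k_{\le\ell}.\qedhere
\]
\end{proof}

\section{Analysis of the enumeration procedures}\label{sec:enum}

Both searches start with $C=\emptyset$ and extend $C$ while $\lambda(U_C,h)<1-\delta$. Call a pair $O\in\OPT_{\le h}$ \emph{alive} if $\Ball(O)$ meets $U_C$. The searches rest on the following observation.

\begin{lemma}[{cf.\ \cite[Lemma~2.9]{BP26}}]\label{lem:dual}
If $\lambda(U,h)<1-\delta$, we can compute in polynomial time a probability distribution $w$ on $U$ with $\sum_{O\in\OPT_{\le h}}w(\Ball(O))>\delta$.
\end{lemma}
\begin{proof}
By LP duality, $\lambda(U,h)$ is the minimum of $\sum_{\ell>h}k_\ell\max_v w(\Ball(v,r_\ell))$ over all probability distributions $w$ on $U$. For a minimizer, the balls of $\OPT$ on levels $\ell>h$ have total weight less than $1-\delta$. All balls of $\OPT$ together have weight at least one.
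\end{proof}

\subsection{Guessing centers in batches}

\begin{proof}[Proof of Lemma~\ref{lem:enum}(a)]
Suppose that $\lambda(U_C,h)<1-\delta$, and let $w$ be given by Lemma~\ref{lem:dual}. The \emph{trace} of a pair $P$ is $\Ball(P)\cap U_C$. For each level $\ell\le h$, we build a list $P_1,P_2,\dots$ of pairs of that level. As long as possible, we append a pair of maximum weight among those whose trace is nonempty and disjoint from all earlier traces. The weights $\omega_i:=w(\Ball(P_i))$ are nonincreasing and sum to at most one.

A \emph{guess} consists of a level $\ell\le h$, a number $t\ge1$, and a subset of the first $t$ pairs in the list of level $\ell$. It adds this subset to $C$. We encode it with $(h-\ell+1)+2t$ bits, by writing $h-\ell+1$ and $t$ in unary, followed by the indicator vector of the subset. All ties are broken deterministically, so a bit string describes at most one sequence of guesses. We claim that some string of length at most $8k_{\le h}/\delta^4$ leads to a set $C$ as required. The algorithm tries all these strings.

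Put
\[
\theta_\ell:=\frac{\delta}{(h-\ell+1)(h-\ell+2)}.
\]
Since $\sum_{\ell\le h}\theta_\ell<\delta$, some level $\ell\le h$ satisfies $\sum_{O\in\OPT_\ell}w(\Ball(O))>\theta_\ell$. Only alive pairs contribute to this sum. Assign each alive $O\in\OPT_\ell$ to the first pair $P_i$ in the list of level $\ell$ whose trace meets that of $O$. Such a pair exists because the list is maximal. Moreover, $O$ was a candidate when $P_i$ was chosen, so $w(\Ball(O))\le\omega_i$. If $n_i$ pairs are assigned to $P_i$, then, with $\omega_t=0$ beyond the end of the list,
\[
0<\sum_i(n_i-\theta_\ell)\,\omega_i=\sum_t(\omega_t-\omega_{t+1})\sum_{i\le t}(n_i-\theta_\ell).
\]
Hence there is a $t$ for which $\nu:=n_1+\dots+n_t$ exceeds $\theta_\ell t$. In particular, $\nu\ge1$.

Consider the guess that adds $\{P_i:i\le t,\ n_i>0\}$. It adds at most $\nu$ pairs of level $\ell$. By \eqref{eq:swallow}, at least $\nu$ pairs of $\OPT_\ell$ cease to be alive. Its encoding has length at most $1/\theta_\ell+2\nu/\theta_\ell\le3\nu/\theta_\ell$. Repeating such guesses thus ends with $\lambda(U_C,h)\ge1-\delta$ and $|C_\ell|\le|\OPT_\ell|\le k_\ell$ for all $\ell$. As $k_{h-i}\le(1+\delta)^{-i}k_{\le h}$, the total length is at most
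\[
3\sum_{\ell\le h}\frac{k_\ell}{\theta_\ell}
\le\frac{3k_{\le h}}{\delta}\sum_{i\ge0}\frac{(i+1)(i+2)}{(1+\delta)^i}
=\frac{6(1+\delta)^3}{\delta^4}\,k_{\le h}\le\frac{8k_{\le h}}{\delta^4}.\qedhere
\]
\end{proof}

\subsection{Guessing centers one at a time}

\begin{proof}[Proof of Lemma~\ref{lem:enum}(b), following \cite{BP26}]
If $\lambda(U_C,h)<1-\delta$, then by Lemma~\ref{lem:dual} the ball of some alive pair $O$ has weight greater than $\delta/k_{\le h}$. At most $nh$ balls on the first $h$ levels are this heavy. By averaging over $w$, every nonempty family of heavy balls has a point lying in a $\delta/k_{\le h}$ fraction of them. So the greedy algorithm hits all heavy balls with $\Oh(k_{\le h}\log(nh)/\delta)$ points. We branch over these points $u$ and all levels $\ell\le h$ with $|C_\ell|<k_\ell$, and add $(u,\ell)$ to $C$. In one branch, $u\in\Ball(O)$ and $\ell$ is the level of $O$. Then $\Ball(O)\subseteq\Ball(u,2r_\ell)$, so $O$ ceases to be alive. Such branches never exceed the budgets and succeed within $k_{\le h}$ steps. Since $h\le k_{\le h}$, the time bound follows.
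\end{proof}

\section{Rounding fractional solutions}\label{sec:rounding}

We now prove Lemma~\ref{lem:rounding}. Renumber the levels so that $I=[m]$, and write $b_{\le\ell}:=b_1+\dots+b_\ell$. Let $\xi:=1$ if $\beta=3$, and $\xi:=1/(\lceil\sqrt q\,\rceil+1)$ otherwise. We say that level $\ell$ \emph{absorbs} level $j$ if
\[
j\ge\ell\qquad\text{and}\qquad r_\ell+2r_j\le\beta r_\ell.
\]
For $\beta=3$, each level absorbs itself and all later levels.

\subsection{The potential}

The procedure modifies $x$ and $U$ in phases $\ell=1,\dots,m$. During phase $\ell$ it maintains two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item For $j<\ell$ we have $x(j)=0$. For $j>\ell$, the \emph{slack} $s_j:=(1+\delta)b_j-x(j)$ is positive.
\item Every point of $U$ has coverage at least $1$, of which at least $\xi$ comes from levels absorbed by~$\ell$.
\end{enumerate}
The \emph{potential} and the \emph{prices} in phase $\ell$ are
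\[
\Phi(x):=x(\ell)+\sum_{j>\ell}\frac{(1+\delta)b_j}{\delta s_j},\qquad
p_\ell:=1,\qquad p_j:=\frac{(1+\delta)b_j}{\delta s_j^2}\quad(j>\ell).
\]
A vector $y\ge0$ supported on levels $j\ge\ell$ has price $p(y):=\sum_{j\ge\ell}p_j\,y(j)$. The point of this potential is that it is almost linear along every change of price at most one, however small the slacks are.

\begin{lemma}\label{lem:potential}
Let $x\ge0$ satisfy (I1), and let $y\ge0$ be supported on levels $j\ge\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $y\le x$, then $\Phi(x-y)\le\Phi(x)-\dfrac{p(y)}{1+\delta p(y)}$.
\item If $p(y)\le1$, then $x+y$ satisfies (I1) and $\Phi(x+y)\le\Phi(x)+\dfrac{p(y)}{1-\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j>\ell$. From $s_j\le(1+\delta)b_j$ we get $p_js_j\ge1/\delta$, and so $y(j)/s_j\le\delta p_jy(j)\le\delta p(y)$. In (a), the $j$th term of $\Phi$ decreases by exactly $p_jy(j)/(1+y(j)/s_j)$. In (b), we have $y(j)\le\delta s_j$, and the $j$th term increases by exactly $p_jy(j)/(1-y(j)/s_j)$. In both cases the term $x(\ell)$ changes by $p_\ell y(\ell)$. Summing proves the claims.
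\end{proof}

\subsection{The procedure}

For a pair $P$ of the current level $\ell$, let $N(P)$ be the set of pairs $Q$ on levels absorbed by $\ell$ with $\Ball(P)\cap\Ball(Q)\cap U\ne\emptyset$. The \emph{gain} $g(P)$ is the price of the restriction of $x$ to $N(P)$. Prices and gains always refer to the current $x$ and $U$.

Let $\Phi_{\max}:=(1+\delta)b_{\le m}+2m/\delta^2$, and let $T$ be the least positive integer with $nm\,\Phi_{\max}^2/T\le\delta^2\xi/4$. Algorithm~\ref{alg:round} describes the procedure. Rounding to multiples of $1/T$ only serves to keep the encoding length of $x$ polynomial.

\begin{algorithm}[ht]
\caption{\textsc{BarrierRounding}$(x,U)$}\label{alg:round}
\begin{algorithmic}[1]
\State $A\gets\emptyset$ and $W\gets\emptyset$.
\For{$\ell=1,\dots,m$}
  \State Record $\bar x_{v,\ell}:=x_{v,\ell}$ for all $v$.
  \State Move from $U$ to $W$ all points with coverage less than $\xi$ from levels absorbed by $\ell$.\label{line:defer}
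  \While{$x(\ell)>0$}
    \If{some pair $P$ of level $\ell$ has $g(P)\ge(1-3\delta)\xi$}\Comment{opening step}
      \State Add $P$ to $A$, set $x_Q\gets0$ for all $Q\in N(P)$, and then $U\gets U\setminus\Ball_\beta(P)$.
    \Else\Comment{shifting step}
      \State Let $\tau:=\min\{1,\delta\xi/x(\ell)\}$.
      \State Obtain $x'$ from $x$ by multiplying the entries of level $\ell$ by $1-\tau$.
      \State Let $y_Q:=\dfrac{\tau\,x'_Q}{(1-\delta)\xi}\displaystyle\sum_{P:\,Q\in N(P)}x_P$ for every pair $Q$.
      \State Set $x\gets x'+y$, and round all entries up to multiples of $1/T$.
    \EndIf
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:steps}
Suppose that (I1), (I2), and $\Phi\le\Phi_{\max}$ hold before a step. Then (I1) and (I2) hold after it. Moreover,
\begin{itemize}
\item an opening step lowers $\Phi$ by at least $\eta:=(1-3\delta)\xi/(1+\delta)$,
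\item a shifting step with $\tau<1$ lowers $\Phi$ by at least $\delta^2\xi/2$, and
\item a shifting step with $\tau=1$ ends the phase and raises $\Phi$ by at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
In an opening step, \eqref{eq:swallow} shows that all balls of pairs in $N(P)$ lie in $\Ball_\beta(P)$. So the points that stay in $U$ lose no coverage. The slacks do not decrease. The bound on $\Phi$ follows from Lemma~\ref{lem:potential}(a), since $z/(1+\delta z)$ is increasing in $z$.

Consider a shifting step and a point $u\in U$. Let $c$ be its coverage from level $\ell$. Passing to $x'$ lowers its coverage by $\tau c\le\tau x(\ell)\le\delta\xi$. Under $x'$, it therefore still has coverage at least $(1-\delta)\xi$ from absorbed levels. A pair $Q$ on an absorbed level with $u\in\Ball(Q)$ belongs to $N(P)$ for every pair $P$ of level $\ell$ with $u\in\Ball(P)$. Thus
\[
y_Q\ge\frac{\tau c}{(1-\delta)\xi}\,x'_Q .
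\]
Summing over these $Q$ shows that $y$ gives $u$ coverage at least $\tau c$ from absorbed levels. This restores both bounds in (I2).

The vectors $x$ and $x'$ have the same prices, and $\Phi(x')=\Phi(x)-\tau x(\ell)$. Using $x'\le x$ and exchanging the order of summation, we get
\[
p(y)\le\frac{\tau}{(1-\delta)\xi}\sum_{P\text{ of level }\ell}x_P\,g(P)\le\frac{1-3\delta}{1-\delta}\,\tau x(\ell)\le1,
\]
because no opening step was possible. By Lemma~\ref{lem:potential}(b) and $1-3\delta\le(1-\delta)^3$, the vector $x'+y$ satisfies (I1) and
\[
\Phi(x'+y)\le\Phi(x)-\tau x(\ell)+\frac{1-3\delta}{(1-\delta)^2}\,\tau x(\ell)\le\Phi(x)-\delta\tau x(\ell).
\]

For $j>\ell$, the price $p_j$ is at most the square of the $j$th term of $\Phi$, since $b_j\ge1$. So all prices at $x'+y$ are at most $\Phi_{\max}^2$, and rounding up adds a vector of price at most $\delta^2\xi/4$. It keeps zero entries at zero. By Lemma~\ref{lem:potential}(b), it preserves (I1) and raises $\Phi$ by at most $\delta^2\xi/2$. If $\tau<1$, then $\delta\tau x(\ell)=\delta^2\xi$. If $\tau=1$, then $x'$ and $y$ vanish on level $\ell$, so the phase ends.
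\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:round} performs $\Oh(\Phi_{\max}/(\delta^2\xi))$ steps. At the end, $A$ covers with dilation $\beta$ all points of the original set $U$ that are not in $W$, and
\[
|A_{\le\ell}|\le\frac1\xi\Bigl((1+8\delta)b_{\le\ell}+\frac{4m}{\delta^2}\Bigr)
\qquad\text{and}\qquad \bar x(\ell)\le(1+\delta)b_\ell\qquad\forall\,\ell\in[m].
\]
\end{lemma}
\begin{proof}
Initially $s_j\ge\delta b_j$, so $\Phi\le b_1+m(1+\delta)/\delta^2$. When a phase $\ell\ge2$ begins, we have $x(\ell)<(1+\delta)b_\ell$ by (I1). This gives the bound on $\bar x(\ell)$, and it shows that the change of phase raises $\Phi$ by at most $(1+\delta)b_\ell$. Line~\ref{line:defer} establishes (I2) for the new phase. Each phase has at most one shifting step with $\tau=1$. By induction with Lemma~\ref{lem:steps}, throughout phase $\ell$ the invariants hold and
\[
\Phi+\eta|A|\le(1+\delta)b_{\le\ell}+\frac{m(1+\delta)}{\delta^2}+m\le(1+\delta)b_{\le\ell}+\frac{2m}{\delta^2}\le\Phi_{\max}.
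\]
We have $\Phi\ge0$, and the pairs in $A_{\le\ell}$ are those opened in the first $\ell$ phases. The bound on $|A_{\le\ell}|$ now follows from $(1+\delta)^2/(1-3\delta)\le1+8\delta$ and $(1+\delta)/(1-3\delta)\le2$. The initial potential and all increases sum to at most $\Phi_{\max}$, and all but $m$ steps lower $\Phi$ by at least $\delta^2\xi/2$. This bounds the number of steps. After the last phase $x=0$, so (I2) forces $U=\emptyset$.
\end{proof}

\subsection{Covering the deferred points}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
If $\beta=3$, then at the start of phase $\ell$ all coverage comes from absorbed levels. Hence $W=\emptyset$, and Lemma~\ref{lem:count} completes the proof.

Let $\beta<3$ and $\kappa:=(\beta-1)/2>1/2$. A point moved to $W$ in phase $\ell$ has, at that time, coverage more than $1-\xi$ from the levels in
\[
J_\ell:=\{j\ge\ell:r_j>\kappa r_\ell\}.
\]
A level $j\in J_\ell$ is not absorbed by any $i$ with $\ell\le i<j$, so its entries do not decrease before phase $j$. The point therefore has coverage more than $1-\xi$ from $J_\ell$ under $\bar x$ as well.

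Partition the levels of positive radius into consecutive groups as follows. If the first ungrouped level has radius $R$, the next group consists of all ungrouped levels of radius at least $2R/\beta$. The leading radii of consecutive groups differ by a factor greater than $\beta/2$. All radii in $J_\ell$ lie in $(r_\ell/2,r_\ell]$, and all but the first of the groups meeting $J_\ell$ have their leading level in $J_\ell$. So $J_\ell$ meets at most $q$ groups. We can thus assign each point of $W$ to a group that gives it coverage at least $(1-\xi)/q$ under $\bar x$.

For each group $G$, with leading radius $R$, we use the standard filtering for $k$-Center \cite{HS85}. Among the points assigned to $G$, choose a maximal subset with pairwise distances greater than $2R$. Open a center of level $\max G$ at each chosen point. These centers cover all points assigned to $G$ with dilation $\beta$. No ball on a level in $G$ contains two chosen points, so their number is at most
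\[
\frac{q}{1-\xi}\sum_{j\in G}\bar x(j)\le\frac{q}{1-\xi}(1+\delta)\sum_{j\in G}b_j .
\]
Only groups contained in $[\ell]$ add centers to the first $\ell$ levels. Adding these centers to $A$ proves the lemma, since $1/\xi+q/(1-\xi)\le q+2\sqrt q+2=\Gamma_\beta$.
\end{proof}

\section{Approximation hardness}\label{sec:hardness}

\subsection{Two building blocks}

A \emph{classified set system} consists of a ground set $Z$ and an indexed family $\mathcal F$ of subsets, partitioned into $K$ \emph{classes}, such that each element lies in sets of at most two classes. A \emph{star} is a subfamily of $\mathcal F$ that is either a whole class or consists of all sets containing some given element. A star thus meets at most two classes. Stars will describe what a ball can cover without knowing a good center. The following lemma says that they can be almost as expensive as the hidden optimal sets. We derive it in Appendix~\ref{app:stars} from the multilayered PCP of \cite{DGKR05}.

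\begin{lemma}\label{lem:stars}
For all constants $\sigma\in(0,1)$ and $C\ge1$, it is NP-hard to distinguish the following cases for a classified set system.
\begin{description}
\item[Yes:] Some choice of one set from each class covers $Z$.
\item[No:] It is impossible to cover $Z$ with at most $(1-\sigma)K$ stars and at most $CK$ further sets.
\end{description}
\end{lemma}

We describe our metrics by \emph{block systems}. A block system has a set of \emph{clients}, radii $r_1>\dots>r_t>0$, polynomially bounded integer budgets $k_1,\dots,k_t$, and an indexed family of \emph{blocks}. Each block is a set of clients and has a level in $[t]$. The \emph{incidence graph} has a vertex for each client and a \emph{hub} for each block. The hub of a block of level $\ell$ is joined to each of its clients by an edge of length $r_\ell$. Given $\beta$, a \emph{ball} is a pair $(v,\ell)$ of a vertex and a level. It \emph{reaches} a client $u$ if there is a walk from $v$ to $u$ with at least one edge and of length at most $\beta r_\ell$. We may always assume that such a walk visits no hub twice.

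\begin{lemma}\label{lem:blocks}
Fix $\alpha\ge1$ and $\beta<3$. From a block system, we can efficiently construct an SNUkC instance with $t+1$ levels that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If the clients can be covered by at most $k_\ell$ blocks of each level $\ell$, then $\lopt\le1$.
\item If the instance has an $(\alpha,\beta)$-feasible solution, then all clients are reached by a set $A$ of balls with $|A_{\le\ell}|\le\alpha k_{\le\ell}$ for all $\ell\in[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_{t+1}:=0$, and let $k_{t+1}$ be the number of hubs. Replace each client in the incidence graph by more than $\alpha k_{\le t+1}$ twins. Take the shortest-path metric, truncated at $3r_1$. For (a), open the hubs of the chosen blocks, and cover all hubs with balls of radius zero. For (b), each client has a twin that is not a center. This twin is covered along a path with at least one edge. Identifying twins gives $A$.
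\end{proof}

In both reductions below, we map one SAT formula to a classified set system and to a gap instance of a vertex cover problem. So either both are Yes instances or both are No instances. We show that the hypothesis of Lemma~\ref{lem:blocks}(a) holds in the Yes case, and that no set $A$ as in Lemma~\ref{lem:blocks}(b) exists in the No case. An $(\alpha,\beta)$-approximation algorithm would then distinguish the cases.

\subsection{Dilation close to two}

We use the following consequence of the theorem of Guruswami, Sachdeva, and Saket, whose hardness factor is arbitrarily close to $t/2-1+1/(2t)$. Vertex weights are removed by the usual duplication.

\begin{theorem}[\cite{GSS15}]\label{thm:gss}
Fix $t\ge5$. Given a $t$-uniform $t$-partite hypergraph, its partition, and an integer $\tau$, it is NP-hard to distinguish whether a minimum vertex cover has size at most $\tau$ or more than $(t/2-1)\tau$.
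\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Let $\alpha:=1/(3\eps)$, $\beta:=2+\eps$, and $t:=\lfloor4/(5\eps)\rfloor$. Since $\eps\le1/25$, we have $\alpha<t/2-1$. Since $(\beta/2)^t\le e^{2/5}<3/2$, there is a rational $\rho>0$ with
\[
\beta\rho<2\qquad\text{and}\qquad3\rho^{t-1}>\beta .
\]
Put $r_i:=\rho^{i-1}$. Choose a small $\sigma>0$, a large integer $M$, and then a large $C$, so that
\begin{equation}\label{eq:constants}
\alpha\Bigl(\frac{M}{(1-\sigma)(M-1)}+\frac{M^t}{C}\Bigr)\le\frac t2-1 .
\end{equation}

\emph{Construction.}
Take a hypergraph with parts $W_1,\dots,W_t$ and edge set $E$ from Theorem~\ref{thm:gss}, and a system $(Z,\mathcal F)$ from Lemma~\ref{lem:stars}. Let $(Z_i,\mathcal F_i)$ consist of $M^i$ disjoint copies of $(Z,\mathcal F)$. The clients are the tuples $(e,z_1,\dots,z_t)\in E\times Z_1\times\dots\times Z_t$. For each $w\in W_i$ and $F\in\mathcal F_i$, there is a block $(w,F)$ of level $i$. It contains the clients with $w\in e$ and $z_i\in F$. We try all of the polynomially many ways to write $\tau=\tau_1+\dots+\tau_t$ with integers $\tau_i\ge0$, and set $k_i:=\tau_iM^iK$.

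\emph{Yes case.}
For one of these choices, some vertex cover has at most $\tau_i$ vertices in each $W_i$. For each of its vertices $w\in W_i$, take the blocks $(w,F)$, where $F$ ranges over a cover of $Z_i$ by $M^iK$ sets. These blocks contain all clients.

\emph{No case.}
Suppose that $A$ is as in Lemma~\ref{lem:blocks}(b). Since $3r_t>\beta r_1$, only walks with at most two edges matter. A ball centered at the hub of $(w,F)$ can only reach clients of that block, and we say that $w$ \emph{receives} the set $F$. A ball of level $j$ cannot pass through a hub of level $i<j$, since $2r_i>\beta r_j$. If it is centered at a client $(e,z_1,\dots,z_t)$, we say that for each $i\ge j$ the vertex in $e\cap W_i$ receives the star of $z_i$.

Call $w\in W_i$ \emph{complete} if the sets and stars it receives cover $Z_i$. The complete vertices form a vertex cover. Otherwise, take an edge $e$ without a complete vertex, and for each $i$ an element $z_i$ left uncovered at its vertex in $W_i$. Then no ball reaches $(e,z_1,\dots,z_t)$.

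As $|A|\le\alpha\tau M^tK$, at most $\alpha\tau M^t/C$ vertices receive more than $CK$ sets. Every other complete vertex of $W_i$ receives at least $(1-\sigma)K$ stars in each of the $M^i$ copies. The vertices of $W_i$ receive at most $|A_{\le i}|$ stars in total. Hence the number of complete vertices is at most
\[
\frac{\alpha\tau M^t}{C}+\sum_{i=1}^t\frac{\alpha\sum_{j\le i}\tau_jM^j}{(1-\sigma)M^i}
\le\alpha\tau\Bigl(\frac{M^t}{C}+\frac{M}{(1-\sigma)(M-1)}\Bigr).
\]
By \eqref{eq:constants}, this is at most $(t/2-1)\tau$, a contradiction.
\end{proof}

\subsection{Dilation \texorpdfstring{$5/2$}{5/2}}

Vertex Cover is APX-hard on cubic graphs \cite{AK00,CC06}. In gap form, there is a constant $\zeta>0$ with the following property. Given a $3$-regular graph on $\nu$ vertices and an integer $\tau\le\nu$, it is NP-hard to distinguish whether a minimum vertex cover has size at most $\tau$ or more than $\tau+\zeta\nu$.

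The reduction uses one gadget at two scales. At the large scale, it forces a binary choice for each vertex. At the small scale, it charges a penalty for each uncovered edge, while keeping the gadgets of the two endpoints far apart.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $M\ge2$ be an integer that is large in terms of $\zeta$. Put $\sigma:=1/M$, $\alpha:=1+\sigma$, and $\beta:=5/2$. Take a cubic graph as above, and a system $(Z,\mathcal F)$ from Lemma~\ref{lem:stars} with $C=2M$. We use the radii
\[
(r_1,r_2,r_3,r_4):=(1000,\,799,\,319,\,255).
\]
They satisfy
\begin{align}
&\beta r_{i+1}<2r_i\quad\text{and}\quad\beta r_i<r_i+2r_{i+1}\qquad\text{for }i\in\{1,3\},\label{eq:switch}\\
&\beta r_3<r_2\quad\text{and}\quad\beta r_1<2r_1+2r_4.\label{eq:scales}
\end{align}

\emph{Construction.}
A \emph{switch} of width $N$ on levels $i$ and $i+1$ has the clients $Z\times[N]$. It has an \emph{upper block} $F\times[N]$ of level $i$ for each $F\in\mathcal F$, and a \emph{lower block} $Z\times\{j\}$ of level $i+1$ for each $j\in[N]$.

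Each vertex $v$ gets a switch of width $2K$ on levels $1$ and $2$. For $g\in[K]$, the \emph{port} $(v,g)$ is the family of its upper blocks that come from class $g$.

For each ordered pair $(v,w)$ of adjacent vertices and each $g\in[K]$, we create $M$ \emph{tests}, which are \emph{attached} to the ports $(v,g)$ and $(w,g)$. A test is a new switch of width $MK$ on levels $3$ and $4$, with the following additional clients.
\begin{itemize}
\item For each $z\in Z$ there is a \emph{left terminal}. It is added to the upper blocks of the test with $z\in F$, and to all blocks of the port $(v,g)$.
\item For each $j\in[MK]$ there is a \emph{right terminal}. It is added to the $j$th lower block of the test, and to all blocks of the port $(w,g)$.
\end{itemize}
Terminals count as part of their test, and not of a vertex switch. There are $3\nu MK$ tests, and $6M$ of them are attached to each port. The budgets are
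\[
k_1:=\tau K,\qquad k_2:=2(\nu-\tau)K,\qquad k_3:=3(\nu-\tau)MK^2,\qquad k_4:=3\tau M^2K^2 .
\]

\emph{Yes case.}
Let $S$ be a vertex cover of size exactly $\tau$, and fix a cover of $Z$ by one set per class. In the switch of $v$, take the $K$ corresponding upper blocks if $v\in S$, and all lower blocks otherwise. This also covers all terminals in ports of vertices in $S$. In a test for $(v,w)$, take all lower blocks if $v\in S$. Otherwise $w\in S$, and we take the $K$ upper blocks. This covers all clients and meets the budgets exactly.

\emph{No case: what a ball can reach.}
Suppose that $A$ is as in Lemma~\ref{lem:blocks}(b). Call its balls of levels $1$ and $2$ \emph{large}, and the others \emph{small}. Each client lies in at most one lower block, and a walk can enter or leave a test only via a hub of level $1$.
\begin{enumerate}[label=(\roman*)]
\item By \eqref{eq:scales}, a small ball uses only edges of levels $3$ and $4$. So it reaches nothing outside the test containing its center. By \eqref{eq:switch}, its walks contain only one hub, and it can pass through an upper hub only if it has level $3$. If it is centered at an upper hub, it therefore reaches only that block. Otherwise it reaches at most one lower block and, if it has level $3$, the upper blocks of one star.
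\item By \eqref{eq:switch}, a large ball centered at a hub of level $1$ cannot pass through another hub of level $1$ or $2$. It reaches only clients of its own block and of the tests attached to its port.
\item Consider any other large ball. Its walks that avoid hubs of level $1$ stay in one block of level $2$, or in the test containing its center. If a walk passes through a hub of level $1$, then the ball has level $1$ by \eqref{eq:switch}, and the rest of the walk is shorter than $2r_4$ by \eqref{eq:scales}. So the walk ends immediately after this hub. It starts at a client of this hub, or at a hub of a test that is adjacent to such a client. All terminals of one block of a test lie in the same port. Hence the hubs of level $1$ that the ball can pass belong to one star of one vertex switch.
\end{enumerate}
As before, we say that a switch \emph{receives} these sets, stars, and lower blocks. For a vertex switch we count only large balls, and for a test only small balls. Then each ball contributes to at most one switch. For a given switch, let $a$ be the number of balls contributing a star, $b$ the number centered at its upper hubs, and $c$ the number of other contributing balls. The balls counted by $a$ have the upper level of the switch. We call the switch \emph{upper-complete} if the received sets and stars cover $Z$, and \emph{lower-complete} if it receives all $N$ lower blocks. Then
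\begin{equation}\label{eq:complete}
\begin{aligned}
\text{upper-complete}&\ \Longrightarrow\ a\ge(1-\sigma)K\ \text{ or }\ b\ge2MK,\\
\text{lower-complete}&\ \Longrightarrow\ a+c\ge N.
\end{aligned}
\end{equation}
If a switch is neither, then one of its clients $(z,j)$ is not reached by the balls counted for it.

\emph{No case: the vertex switches.}
Every vertex switch is upper-complete or lower-complete. Let $a_v,b_v,c_v$ be the counts for the switch of $v$, and let
\[
S:=\{v:a_v\ge(1-\sigma)K\}.
\]
From $\sum_va_v\le\alpha k_1$ we get $|S|\le\tau+\Oh(\sigma\nu)$. Moreover,
\[
\sum_v(2a_v+b_v+c_v)\le|A_{\le1}|+|A_{\le2}|\le2(1+\sigma)\nu K .
\]
The summand is at least $2(1-\sigma)K+b_v$ for $v\in S$. By \eqref{eq:complete}, it is at least $2K+a_v+b_v/2$ for $v\notin S$. Consequently,
\begin{equation}\label{eq:waste}
2\sum_{v\notin S}a_v+\sum_vb_v\le8\sigma\nu K .
\end{equation}
Call a port $(v,g)$ \emph{spoiled} if a large ball is centered at one of its hubs, or if $v\notin S$ and a star received by the switch of $v$ meets class $g$. A star meets at most two classes. So \eqref{eq:waste} shows that at most $8\sigma\nu K$ ports are spoiled.

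\emph{No case: the tests.}
Call a test \emph{clean} if neither of its ports is spoiled and no large ball is centered in it. The number of tests that are not clean is at most
\[
6M\cdot8\sigma\nu K+|A_{\le2}|\le52\nu K .
\]
By (ii) and (iii), the only clients of a clean test that large balls can reach are terminals in ports of vertices in $S$. Hence a clean test is upper-complete or lower-complete. If both of its vertices are outside $S$, then the terminals force it to be both.

Define the \emph{cost} of a test as $Ma+b+c$. By \eqref{eq:complete}, every clean test costs at least $(M-1)K$. If it is complete in both ways, it costs
\[
(a+c)+\bigl((M-1)a+b\bigr)\ge MK+(M-2)K=2(M-1)K .
\]
Let $u$ be the number of edges with no endpoint in $S$. These edges have $2uMK$ tests. The total cost of all tests is therefore at least
\[
(M-1)K\bigl((3\nu+2u)MK-104\nu K\bigr)=(1-\sigma)(3\nu+2u-104\sigma\nu)M^2K^2 .
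\]
On the other hand, it is at most
\[
(M-1)|A_{\le3}|+|A_{\le4}|\le(1+\sigma)(Mk_{\le2}+Mk_3+k_4)\le(1+\sigma)(3+2\sigma)\nu M^2K^2 .
\]
Thus $u=\Oh(\sigma\nu)$. Adding one endpoint of each of these $u$ edges to $S$ gives a vertex cover of size at most $\tau+\Oh(\sigma\nu)$, with an absolute implied constant. For large $M$ this is at most $\tau+\zeta\nu$, a contradiction. The theorem follows with $\eps_0=1/M$.
\end{proof}

\appendix

\section{Compression}\label{app:compression}

\begin{proof}[Proof of Lemma~\ref{lem:compression}]
The value $\lopt$ is zero or of the form $d(u,v)/r_\ell$. For each candidate, we scale the radii by it and run the procedure below, stopping it if it exceeds its time bound. We return the solution for the smallest candidate that yields a $((1+\delta)\alpha,\beta)$-feasible set. It suffices to show that the procedure succeeds whenever the scaled instance has a $(1,1)$-feasible solution.

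Such a solution can be taken to have at most $N:=\min\{n,\lfloor k_{\le L}\rfloor\}$ pairs. For $i\in[N]$, let $\ell(i)$ be the first level with $k_{\le\ell(i)}\ge i$. If the pairs of the solution are sorted by level, the $i$th pair has level at least $\ell(i)$.

Let $a_1:=1$ and $a_{j+1}:=\lfloor(1+\delta)a_j\rfloor+1$. For each $j$ with $a_j\le N$, create a level with radius $r_{\ell(a_j)}$ and budget $k'_j:=a_{j+1}-a_j\ge1$. Then
\[
k'_{\le j}=a_{j+1}-1\le(1+\delta)a_j\le2n
\qquad\text{and}\qquad
k'_{\le j+1}\ge(1+\delta)a_{j+1}-1\ge(1+\delta)k'_{\le j}.
\]
Move the $i$th pair of the solution to the new level $j$ with $a_j\le i<a_{j+1}$. This does not decrease its radius, and it gives a set $\OPT$ as in Definition~\ref{def:compressed}. So the new instance is $\delta$-compressed.

Given an $(\alpha,\beta)$-feasible solution of the new instance, map each level $j$ back to $\ell(a_j)$. This preserves all radii. For an original level $\ell$, let $j$ be last with $\ell(a_j)\le\ell$. If there is no such $j$, no pair has level at most $\ell$. Otherwise the number of such pairs is at most $\alpha k'_{\le j}\le\alpha(1+\delta)a_j\le\alpha(1+\delta)k_{\le\ell}$.
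\end{proof}

\section{Set systems that are hard to cover by stars}\label{app:stars}

A \emph{$\Lambda$-layered instance} has disjoint sets of variables $X_1,\dots,X_\Lambda$ with label sets $R_1,\dots,R_\Lambda$. For some pairs $x\in X_i$ and $y\in X_j$ with $i<j$, it has a constraint $\pi_{xy}\colon R_i\to R_j$. A labeling satisfies this constraint if $\pi_{xy}$ maps the label of $x$ to the label of $y$. The instance is \emph{weakly dense} if the following holds for every $\mu>0$. Whenever we mark at least a $\mu$ fraction of the variables in each of at least $\lceil2/\mu\rceil$ layers, there are two of these layers such that at least a $\mu^2/4$ fraction of the constraints between them join marked variables.

\begin{theorem}[\cite{DGKR05}]\label{thm:pcp}
For all constants $\Lambda\ge2$ and $s>0$, it is NP-hard to distinguish the following cases for a weakly dense $\Lambda$-layered instance with label sets of constant size.
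\begin{description}
\item[Yes:] Some labeling satisfies all constraints.
\item[No:] For all $i<j$, no labeling satisfies more than an $s$ fraction of the constraints between $X_i$ and $X_j$.
\end{description}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Choose $\Lambda$ with $\sigma\Lambda/2\ge\lceil8/\sigma\rceil$. Define the increasing sequence
\[
c_0:=0,\qquad c_j:=\lceil4\Lambda(C+c_{j-1})/\sigma\rceil ,
\]
and apply Theorem~\ref{thm:pcp} with $s<\sigma^2/(64c_\Lambda^2)$. Let $N:=\prod_i|X_i|$. Replace each variable of $X_i$ by $N/|X_i|$ \emph{copies}, which inherit its constraints. Each layer then has $N$ copies.

There is one class for each copy $x$, so $K=\Lambda N$. This class has a set $F_{x,a}$ for each label $a$ of $x$. Consider a constraint $\pi_{xy}$ between copies, with $x$ in layer $i$. For each $B\subseteq R_i$ with $|B|\le c_i$, we create an element $(x,y,B)$. It belongs to
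\[
F_{x,a}\ \text{ for all }a\in R_i\setminus B,\qquad\text{and to}\qquad F_{y,b}\ \text{ for all }b\in\pi_{xy}(B),
\]
and to no other set. This is a classified set system of polynomial size.

In the Yes case, choose in each class the set given by a satisfying labeling. Consider an element $(x,y,B)$. If the label of $x$ is not in $B$, the set chosen for $x$ contains it. Otherwise the set chosen for $y$ does.

Conversely, suppose that at most $(1-\sigma)K$ stars and at most $CK$ further sets cover $Z$. The \emph{head} of the class of $x$, and of the star of an element $(x,y,B)$, is $x$. Outside the class of its head, a star with head in layer $i$ has at most $c_i$ sets, all in a later layer. For each copy $x$ that is not the head of a chosen star, let $B_x$ be the set of labels $a$ such that $F_{x,a}$ is used, either by itself or within a star. Within layer $j$, these sets have total size at most $(C+c_{j-1})K$. So at most $\sigma N/4$ of them have more than $c_j$ labels.

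Call a copy $x$ in layer $j$ \emph{good} if it is not a head and $|B_x|\le c_j$. At least $\sigma\Lambda N$ copies are not heads, so at least $3\sigma\Lambda N/4$ are good. Hence, in at least $\sigma\Lambda/2$ layers, at least a $\sigma/4$ fraction of the copies is good. Mark each variable that has a good copy, and identify it with one such copy. By weak density, there are two layers such that at least a $\sigma^2/64$ fraction of the constraints between them join marked variables.

Let $\pi_{xy}$ be such a constraint. The element $(x,y,B_x)$ exists because $x$ is good, and it lies in no used set from the class of $x$. It is therefore covered from the class of $y$, which means that $B_y\cap\pi_{xy}(B_x)\ne\emptyset$. Give each marked variable $x$ a uniformly random label from $B_x$ whenever $B_x\ne\emptyset$, and label all other variables arbitrarily. Each of the above constraints is satisfied with probability at least $1/c_\Lambda^2$. So some labeling satisfies more than an $s$ fraction of the constraints between the two layers, which is impossible in the No case.
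\end{proof}

\end{document}
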